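\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}

\title{Bounding spatial epidemics with two edges per vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Meester and Trapman showed that an epidemic on a directed graph, in which the
infectivity and susceptibility of an individual are random and possibly
dependent, is bounded from above by independent bond percolation. We give a
short proof of their theorem in its full generality. At each vertex only one
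incoming and one outgoing edge matter, namely the first useful ones to open as
the weights of the vertex are raised. For these two edges the theorem says that
the mean of a minimum is at most the minimum of the means. The same reduction
gives their lower bound by site percolation.
\end{abstract}

\section{Introduction, background and main results}

Let $G=(V,E)$ be a countable, locally finite directed graph. Its vertices stand
for individuals, and an edge $uv$ is a route along which an $SIR$ epidemic may
pass from $u$ to $v$. In the model of Meester and Trapman \cite{MT}, a vertex
$v$ carries an infectivity $W_v$ and a susceptibility $\bar W_v$. The pairs
$(W_v,\bar W_v)$ are independent copies of a vector
$(W,\bar W)\in[0,\infty)^2$, whose two coordinates may depend on each other in
any way. Given all weights, the edges are open independently, $uv$ with
probability $\kappa(W_u\bar W_v)$. The epidemic reaches those individuals to
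which an open path leads from the initial case. We write $\PP$ for the law of
this model.

The connection function $\kappa:[0,\infty)\to[0,1]$ is non-decreasing and
concave; typical choices are $\min(z,1)$, $1-e^{-z}$ and $z/(1+z)$. A function
given only on a bounded interval $[0,M]$ is continued by a constant. No moment
assumptions are made, and we use the conventions $\kappa(\infty)=\sup\kappa$ and
$0\cdot\infty=0$.

Two classical models serve for comparison. Under $\PP_p^{bond}$ the edges are
open independently with probability $p$. Under $\PP_p^{site}$ the vertices are
occupied independently with probability $p$, and an edge is open when both of
its ends are occupied.

The events to be compared are described by collections of paths. Paths are
directed, may be finite or infinite, and may repeat vertices. A single vertex is
a \emph{trivial} path. A path is open if it has no closed edge, and $\CC^\Xi$ is
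the event that some member of the collection $\Xi$ is open. The next two
definitions are from \cite{MT}.

\begin{definition}
A collection $\Xi$ is \emph{weakly hoppable} if, whenever $\xi,\phi\in\Xi$ both
visit a vertex $v$, following $\xi$ up to any of its visits to $v$ and then
$\phi$ from any of its visits to $v$ gives a member of $\Xi$. Either piece may
be trivial.
\end{definition}

Given an enumeration of $E$, let $E^{(n)}$ consist of the first $n$ edges. The
collection $\Xi_n$ contains the finite members of $\Xi$ that lie in $E^{(n)}$
and, for each infinite member that uses an edge outside $E^{(n)}$, the part
before the first such edge.

\begin{definition}
A weakly hoppable collection $\Xi$ is \emph{hoppable} if, for some enumeration
of $E$, the indicator of $\CC^{\Xi_n}$ converges pointwise to that of $\CC^\Xi$.
\end{definition}

\begin{remark}
The paths from one vertex to another form a hoppable collection. So do the paths
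that start at a given vertex and use infinitely many different edges; here
$\CC^\Xi$ is the event of an infinite outbreak.
\end{remark}

We prove the following results, which are Theorems 1.1 and 1.2 of \cite{MT}. The
first is the main one. It extends work of Kuulasmaa \cite{Ku}, where only the
infectivity is random; see Miller \cite{Mi} for independent $W$ and $\bar W$.

\begin{theorem}\label{bond}
Put $m=\max[\EE(W\bar W),\EE(W)\EE(\bar W)]$. If $\kappa(m)\le p\le 1$ and $\Xi$
is hoppable, then
\[
\PP(\CC^\Xi)\le\PP_p^{bond}(\CC^\Xi).
\]
\end{theorem}

\begin{theorem}\label{site}
Suppose that $W,\bar W\le 1$ and that $\kappa(z)=z$ on $[0,1]$. If
$0\le p\le\EE(W\bar W)$ and $\Xi$ is hoppable, then
\[
\PP(\CC^\Xi)\ge\PP_p^{site}(\CC^\Xi).
\]
\end{theorem}

Both follow in a few lines from Theorem \ref{two} below, which reduces such
comparisons to an inequality for two edges.

\begin{example}
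In the setting of Theorem \ref{site}, a self-avoiding path of $k\ge1$ edges is
open with probability $\EE(W)\EE(\bar W)[\EE(W\bar W)]^{k-1}$. For positive
weights, the cases $k=1$ and $k\to\infty$ show that neither term in $m$ can be
left out (compare the tree example in \cite{MT}). A single path thus dictates
the constant, and our proof shows why further edges at a vertex do not change
it.
\end{example}

\section{Discussion}

The remarks below compare the argument with earlier ones and explain two
conventions.

\begin{itemize}
\item The only earlier proof of Theorem \ref{bond} known to us is the one in
\cite{MT}. It runs through \emph{zero functions}, which are indexed by a set of
edges into a vertex, a set of edges out of it, and the weights at all the other
ends. A comparison theorem for zero functions is proved by a nested case
analysis, with starting, final and intermediate vertices treated separately. Its
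hypothesis is a family of inequalities between products with arbitrarily many
factors. For the bond bound these are checked with a lemma on products of convex
functions, Jensen's inequality and tangent lines to the products. For the site
bound they are checked by induction on the number of factors.

\item In our proof these products never arise. We replace $\kappa$ by one
supporting line and realise the edges by uniform labels. When the infectivity of
a vertex is raised, its useful outgoing edges open one after another, and only
the first of them matters. Knowing which edge is first merely confines its label
to a shorter interval, on which it is still uniform. The incoming edges behave
in the same way. Every vertex, whatever its degree, therefore acts as the middle
of a path with two edges, and there a first moment bound suffices. The case
analysis disappears for a separate reason: each $\CC^{\Xi_n}$ is an ordinary
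connection event between a source and a sink (Lemma \ref{terminal}).

\item Several ingredients are borrowed. Changing a model at one vertex at a time
goes back to McDiarmid \cite{McD} and Kuulasmaa \cite{Ku}, and is also the method
of \cite{Mi}, \cite{MT} and B\"aumler et al.\ \cite{BJ}. From \cite{MT} we keep
the splitting of a connection into an incoming and an outgoing part, and the
observation that three moments control a product of two affine functions with
non-negative coefficients. Fixing all labels but one to obtain a threshold for
being the minimiser is a familiar device, used for instance in the isolation
lemma \cite{MVV}. Formula \eqref{mixture} is an explicit form of Khinchine's
representation of a concave distribution function as a mixture of uniform ones
\cite[Chapter 1]{DJ}, and condition \eqref{order} is a bivariate concave order
of the kind studied in \cite{DLM}. No result from these sources is assumed
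below.

\item Trivial pieces must be allowed in a hop, as they are in the proof in
\cite{MT}. Otherwise $\Xi=\{(uv),(vw),(uv,vw)\}$ would qualify. With
$\kappa(z)=\min(z,1)$ and $(W,\bar W)$ uniform on $\{(0,1),(1,0)\}$, this
collection has $m=1/4$ and $\PP(\CC^\Xi)=1/2>7/16=\PP_{1/4}^{bond}(\CC^\Xi)$.

\item An infinite path that never leaves $E^{(n)}$ has no truncation and
contributes nothing to $\Xi_n$. This case is not discussed in \cite{MT}, but the
theorem would fail if such a path were kept whole. To see this, let $\Xi$
consist of the one path through $u,v,w,v,w,\dots$, and take
$\kappa(z)=\min(z,1)$, $W=1$ and $\bar W$ uniform on $\{0,1\}$. Then $m=1/2$ and
$\PP(\CC^\Xi)=1/4>1/8=\PP_{1/2}^{bond}(\CC^\Xi)$.
\end{itemize}

\section{Proofs}

Give the edges independent labels $U_e$, uniform on $[0,1]$ and independent of
all weights. We realise $\PP$ by opening $uv$ when
$U_{uv}\le\kappa(W_u\bar W_v)$. We also use a linear version of this rule. Fix
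$a,b\ge0$. For a random vector $(X,Y)\in[0,\infty)^2$, let $\QQ_{X,Y}$ be the law
of the model in which the vertices carry independent copies $(X_v,Y_v)$ of
$(X,Y)$ and
\[
uv\text{ is open}\quad\Longleftrightarrow\quad U_{uv}\le a+bX_uY_v .
\]

A \emph{ramp} is a function $r(x)=\min(\alpha,\ell(x))$ on $[0,\infty)$, where
$\alpha\ge0$ is a constant and $\ell$ is affine with non-negative coefficients.

\begin{theorem}\label{two}
Suppose that
\begin{equation}\label{order}
\EE[r(X)\bar r(Y)]\le\EE[r(X')\bar r(Y')]\qquad\text{for all ramps $r$ and $\bar r$.}
\end{equation}
Then $\QQ_{X,Y}(\CC^\Xi)\le\QQ_{X',Y'}(\CC^\Xi)$ for every hoppable collection
$\Xi$.
\end{theorem}

Hopping enters the proof only through the following description of $\Xi_n$.

\begin{lemma}\label{terminal}
Let $\Xi$ be weakly hoppable. Let $A$ be the set of first vertices of members of
$\Xi$, let $B$ be the set of last vertices of members of $\Xi_n$, and let $F$ be
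the set of edges in $E^{(n)}$ used by some member of $\Xi$. Then $\Xi_n$ consists
of all finite paths from $A$ to $B$ with edges in $F$.
\end{lemma}

\begin{proof}
Every member of $\Xi_n$ is such a path. Conversely, let $\xi$ be such a path.
Start on a member of $\Xi$ that begins where $\xi$ does, and before each edge of
$\xi$ hop to a member that uses this edge. This gives a member of $\Xi$ with
initial part $\xi$. The last vertex of $\xi$ is also the last vertex of a member
of $\Xi_n$, which comes from some $\phi\in\Xi$. Hop to $\phi$ at that point. The
resulting member of $\Xi$ is $\xi$, followed either by nothing or by an infinite
path whose first edge is outside $E^{(n)}$. Hence $\xi\in\Xi_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
\textbf{(i)} \emph{Reduction to one vertex.} By bounded convergence it suffices
to treat $\CC^{\Xi_n}$. Take $A,B,F$ from Lemma \ref{terminal}. We may assume
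$A\cap B=\emptyset$, since otherwise the event is certain. Keep only the finite
graph formed by the edges of $F$, without loops. Add a source $s$ with an edge to
each of its vertices in $A$, and a sink $t$ with an edge from each of its
vertices in $B$. The new edges get labels too and are open when $U_e\le1$, that
is, always. Then $\CC^{\Xi_n}$ is the event $s\leadsto t$ that an open path leads
from $s$ to $t$.

We change the law of the weights from that of $(X,Y)$ to that of $(X',Y')$ at one
vertex $v\ne s,t$ at a time. By independence it suffices to show that this does
not lower the probability of $s\leadsto t$ when all other weights, and the labels
of all edges not incident to $v$, are held fixed.

If these already give an open path from $s$ to $t$ avoiding $v$, there is nothing
to show. Otherwise, let $I$ be the set of edges $uv$ for which an open path
avoiding $v$ leads from $s$ to $u$, and let $O$ be the set of edges $vw$ for
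which an open path avoiding $v$ leads from $w$ to $t$. Since we may restrict to
self-avoiding paths, $s\leadsto t$ holds exactly when both $O$ and $I$ contain an
open edge. These sets are disjoint. So if $v$ has weights $(x,y)$, the
probability of $s\leadsto t$ is $f(x)g(y)$, where $f(x)$ and $g(y)$ are the
probabilities of an open edge in $O$ and in $I$.

\textbf{(ii)} \emph{Reduction to two edges.} An edge $e=vw\in O$ is open when
$U_e\le\ell_e(x)$, where $\ell_e(x)=a+bxY_w$, or $\ell_e=1$ if $w=t$.
Equivalently, it is open when $x$ is at least
\[
\tau_e=\inf\{z\ge0:U_e\le\ell_e(z)\}\in[0,\infty].
\]
Call the edge of $O$ with the smallest $\tau_e$ the \emph{leader}, breaking ties
by a fixed order. The leader does not depend on $x$, and $O$ contains an open
edge exactly when the leader is open. If $e$ leads, it still does so after $U_e$
is lowered. Thus, given the other labels, the values of $U_e$ for which $e$ leads
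form an initial interval of $[0,1]$, of length $\alpha_e$ say. The conditional
probability that $e$ leads and is open is then $\min(\alpha_e,\ell_e(x))$, and so
\begin{equation}\label{mixture}
f(x)=\sum_{e\in O}\EE\min(\alpha_e,\ell_e(x)),
\end{equation}
where the expectation is over the labels and $\alpha_e$ does not depend on $x$.

Hence $f$ is a sum of averages of ramps, and by symmetry so is $g$. Applying
\eqref{order} to each pair of ramps gives $\EE[f(X)g(Y)]\le\EE[f(X')g(Y')]$, as
required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bond}]
If $m=0$ or $m=\infty$, then $\kappa(W_u\bar W_v)\le\kappa(m)\le p$ almost surely,
and every open edge has $U_e\le p$, which proves the claim. Otherwise
$0<\EE(W)<\infty$, and the rescaled weights $X=W/\EE(W)$ and $Y=\bar W\,\EE(W)/m$
satisfy
\begin{equation}\label{moments}
\EE(X)\le1,\qquad\EE(Y)\le1,\qquad\EE(XY)\le1 .
\end{equation}
Take a supporting line of the concave function $z\mapsto\kappa(mz)$ at $z=1$, and
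raise it until it passes through $(1,p)$. This gives $\kappa(mz)\le a+bz$ with
$a+b=p$. Here $b\ge0$ because $\kappa$ is non-decreasing, and $a\ge\kappa(0)\ge0$.
As $W_u\bar W_v=mX_uY_v$, passing to the linear rule closes no edge, so
$\PP(\CC^\Xi)\le\QQ_{X,Y}(\CC^\Xi)$. Constant weights $(1,1)$ give $\PP_p^{bond}$.
It therefore remains to check \eqref{order} with $(X',Y')=(1,1)$.

For ramps $r=\min(\alpha,\ell)$ and $\bar r=\min(\bar\alpha,\bar\ell)$ we have
\[
r(X)\bar r(Y)=\min\bigl(\alpha\bar\alpha,\ \bar\alpha\,\ell(X),\
\alpha\,\bar\ell(Y),\ \ell(X)\bar\ell(Y)\bigr).
\]
Each of the four entries is a non-negative combination of $1$, $X$, $Y$ and $XY$.
By \eqref{moments}, its mean is at most its value at $X=Y=1$. The mean of a
minimum is at most the minimum of the means, so
$\EE[r(X)\bar r(Y)]\le r(1)\bar r(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{site}]
Take $a=0$ and $b=1$, and let $J$ be a Bernoulli variable with mean $p$. Then
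$\QQ_{W,\bar W}$ is $\PP$ and $\QQ_{J,J}$ is $\PP_p^{site}$. On $[0,1]$ a ramp
lies above its chord, so $r(x)\ge r(0)+x[r(1)-r(0)]$. Multiplying two such bounds
and using $x\ge xy$ and $y\ge xy$, we obtain
\[
r(x)\bar r(y)\ge r(0)\bar r(0)+xy\,[r(1)\bar r(1)-r(0)\bar r(0)]
\qquad\text{for }x,y\in[0,1].
\]
The bracket is non-negative and $\EE(W\bar W)\ge p$. Hence
$\EE[r(W)\bar r(\bar W)]\ge\EE[r(J)\bar r(J)]$, and Theorem \ref{two} applies.
\end{proof}

\begin{remark}
The zero function comparison \cite[Theorem 3.1]{MT} was not needed, but it also
follows from step (i), which does not use the linear rule. Indeed, if $I$ or $O$
is empty then $fg=0$. Otherwise $1-\EE[f(W)g(\bar W)]$ is a value of the zero
function at $v$, with $I$ read as the empty set if it contains $sv$, and $O$ read
as the empty set if it contains $vt$.
\end{remark}

\end{document}
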